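\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Cov{\mathrm{Cov}}
\def\tr{\mathrm{tr}}
\def\ad{\mathrm{ad}}
\def\Proof{{\sl Proof.}\ }

\title{Non-free Projective Modules over Algebras of Invariants of Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive group. We prove that some algebra of invariants $\CC[V]^G$ of a linear action of $G$ has a finitely generated projective module that is not stably free if and only if the identity component of $G$ is not a torus. Thus Serre's problem for algebras of invariants has a negative answer for every nonabelian connected reductive group. We also give a negative answer for finite abelian groups in every positive characteristic.
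\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Quillen--Suslin Theorem \cite{Quillen,Suslin}, which solved Serre's problem, says that all finitely generated projective modules over a polynomial algebra over a field are free. Let a reductive group $G$ act linearly on a finite-dimensional complex vector space $V$. {\em Serre's problem for algebras of invariants} asks whether the same holds for
$$
\CC[V]^G=\{f\in\CC[V] \mid f(gv)=f(v) \text{ for all } g\in G\},
$$
that is, whether all vector bundles on the quotient $V/\!/G$ are trivial.

In 1978, D.F. Anderson \cite{And} proved that projective modules over normal algebras generated by monomials in two variables are free, and conjectured this for any number of variables. In 1988, J. Gubeladze \cite{Gub} proved the conjecture. In particular, the problem has a positive answer when $G$ is abelian.

A vector bundle on $V/\!/G$ lifts to a $G$-vector bundle on $V$ whose fibre at the origin is a trivial $G$-module. So the problem is a special case of the Equivariant Serre Problem, which asks whether $G$-vector bundles on $V$ are trivial (see H. Kraft \cite{Kraft}). In 1987, H. Bass and W. Haboush \cite{BH} showed that every such bundle becomes trivial after adding a bundle $V\times W$ for a suitable $G$-module $W$. This does not give stable triviality on $V/\!/G$, since $V\times W$ need not descend to the quotient.

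In 1989, G.W. Schwarz \cite{Schwarz} found nontrivial $G$-vector bundles on representations, and in 1991, F. Knop \cite{Knop} found them for all nonabelian connected reductive groups. M. Masuda and T. Petrie \cite{MP} obtained nontrivial bundles, also for finite groups, as kernels of split surjections between trivial ones. G. Freudenburg and L. Moser-Jauslin \cite{FM} treated a very explicit bundle for $S_3$. For abelian groups there are no nontrivial bundles \cite{MMP} (see also \cite{KR}). In all the examples known to us, $G$ acts nontrivially on the fibre at the origin, so they leave the problem for $V/\!/G$ open.

On the side of $K$-theory, G. Corti\~nas, C. Haesemeyer, M. Walker, and C. Weibel \cite{CHWW10,CHWW13} expressed the Grothendieck group $K_0$ of a graded algebra in characteristic zero through cdh cohomology. N. Pavic and E. Shinder \cite{PS} showed that $K_0(\CC[V]^G)=\ZZ$ for finite groups acting freely outside the origin. The closest negative result is due to S.M. Bhatwadekar, N. Gupta, and S.A. Lokhande \cite{BGL}. In 2017, answering a question of M. Miyanishi, they found a fixed point free locally nilpotent derivation in four variables whose kernel has an infinitely generated $K_0$. There the group is unipotent and the action is not linear.

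Recently, A. Naurazbekova and U. Umirbaev \cite{NU} observed that the variables in the matrix of \cite{FM} can be replaced by noncommuting operators, with errors that are commutators. In this way they obtained non-linearizable actions on free metabelian algebras.

In this paper, we substitute matrix covariants of $G$ into the same matrix. This produces projective modules over $\CC[V]^G$, and we distinguish them by a trace that vanishes on commutators. We prove that all projective $\CC[V]^G$-modules are stably free for all $V$ if and only if the identity component $G^0$ is a torus. Consequently, tori are the only connected reductive groups for which Gubeladze's theorem holds. The counterexamples include the orthogonal invariants of three or more symmetric matrices of order at least $3$. We also show that in positive characteristic the answer is negative already for finite abelian groups.

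Our smallest example is a family of modules of rank $2$ over the algebra of covariants of the binary cubic. This algebra has the form $u^mv=F(z,t)$ considered in \cite{BGL}, and we claim no priority for the bare inequality $K_0\neq\ZZ$ for this one hypersurface. The positive half of the classification is a short consequence of \cite{CHWW09,CHWW10,HJ}, and it gives only stable freeness. We do not decide whether projective modules are free when $G^0$ is a torus and $G$ is nonabelian.

Section 2 recalls the matrix of \cite{FM,NU} and some facts on covariants. The projective modules are constructed in Section 3, and the obstruction to their freeness in Section 4. Section 5 deals with $\mathrm{SL}_2$ and $\mathrm{SO}_3$, and Section 6 contains the classification. Section 7 is devoted to finite groups in positive characteristic.

\section{Covariants and Equivariant Modules}

All projective modules in this paper are finitely generated. Until the end of Section 6, $G$ is a complex reductive group, possibly disconnected, with Lie algebra $\mathfrak g$. We fix a finite-dimensional $G$-module $V$ and set
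$$
S=\CC[V],\qquad R=S^G.
$$

An {\em equivariant module} is a finitely generated $S$-module with a compatible rational action of $G$. For a finite-dimensional $G$-module $W$, let $S_W=S\otimes W$ be the equivariant module of polynomial maps $V\to W$. We write $S^n$ for $S_W$ when $W=\CC^n$ with the trivial action. The homomorphisms $S_W\to S_{W'}$ are the {\em covariants}, that is, the polynomial maps
$$
\a:V\to \mathrm{Hom}(W,W'),\qquad \a(gv)=g\a(v)g^{-1}.
$$
Denote the space of such maps by $\Cov(W,W')$. The endomorphisms of $S^n$ are the matrices over $R$.

Since $G$ is reductive, each $S_W$ is a projective object in the category of equivariant modules. Every equivariant module $M$ is a quotient of some $S_W$. If $M$ is projective over $S$, then the Reynolds operator turns an $S$-linear splitting of $S_W\to M$ into an equivariant one. By Hilbert's Syzygy Theorem, every equivariant module therefore has a finite resolution by direct summands of modules $S_W$.

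The action of $S_3$ in \cite{FM} is given by the matrix
$$
\begin{bmatrix} -b^3 & 1+ab+(ab)^2\\ 1-ab & a^3\end{bmatrix},
$$
which is invertible because
\begin{equation}\label{f1}
(1-ab)(1+ab+(ab)^2)+a^3b^3=1.
\end{equation}
In \cite{NU}, the variables $a$ and $b$ become multiplication operators. We replace $ab$, $a^3$, and $b^3$ by three covariants $\theta$, $\a$, and $\b$, and keep only the relation needed for (\ref{f1}).

A covariant $\theta\in\Cov(W,W)$ is called {\em admissible} if
\begin{equation}\label{f2}
\theta^m=\a\b
\end{equation}
for some $m\geq1$ and some equivariant homomorphisms $\b:S_W\to S^n$ and $\a:S^n\to S_W$.

\begin{lm}\label{l1}
Suppose that $\theta(v)W\subseteq W^{G_v}$ for every $v\in V$ with closed orbit, where $G_v$ is the stabilizer of $v$. Then $\theta$ is admissible.
\end{lm}
\Proof Let $M$ be the $S$-submodule of $S_W$ generated by the $G$-invariant elements. Finitely many of them generate $M$, so $M$ is the image of an equivariant map $\a:S^n\to S_W$. Clearly $\theta M\subseteq M$, and $\theta$ acts on $C=S_W/M$.

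Let $Gv$ be closed and let $w\in W^{G_v}$. The map $gv\mapsto gw$ extends from $Gv$ to a polynomial map $V\to W$, which can be made equivariant by the Reynolds operator. Hence the fibre of $C$ at $v$ is $W/W^{G_v}$, and $\theta$ acts on it by zero.

Consider the cokernel of $1-t\theta$ on $C[t]$. Its support is a closed $G$-stable subset of $V\times\CC$. By the preceding paragraph it contains no closed orbit, so it is empty. Thus every $c\in C$ can be written as $(1-t\theta)\sum_i c_it^i$ with a finite sum. Comparing coefficients, we get $c_i=\theta^ic$. Since $C$ is finitely generated, $\theta^mC=0$ for some $m$. This means that $\theta^m$ maps $S_W$ into the image of $\a$. As $S_W$ is projective, (\ref{f2}) follows. $\Box$

\section{Projective Modules over Algebras of Invariants}

Fix $\theta,\a,\b$ satisfying (\ref{f2}). For $\lambda\in\CC$ set
$$
\Sigma_\lambda=1+\lambda\theta+\ldots+(\lambda\theta)^{m-1}.
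$$
The analogue of (\ref{f1}) is
\begin{equation}\label{f3}
(1-\lambda\theta)\Sigma_\lambda+\lambda^m\a\b=\Sigma_\lambda(1-\lambda\theta)+\lambda^m\a\b=1.
\end{equation}
The second row of the matrix from Section 2 turns into the map
$$
\Phi_\lambda=(1-\lambda\theta,\ \a):S_W\oplus S^n\to S_W .
$$
By (\ref{f3}), it has the section $\sigma_\lambda(w)=(\Sigma_\lambda w,\lambda^m\b w)$. Following \cite{MP}, we pass to the kernel. Put
$$
E_\lambda=\mathrm{Ker}\,\Phi_\lambda,\qquad P_\lambda=(E_\lambda)^G.
$$

\begin{lm}\label{l2}
The $R$-module $P_\lambda$ is projective of rank $n$, and $E_\lambda\cong S\otimes_RP_\lambda$ as equivariant modules. The module $P_0$ is free.
\end{lm}
\Proof Define equivariant homomorphisms
\begin{gather*}
i:E_\lambda\to S^{2n},\qquad i(w,s)=(\b w,s),\\
j:S^{2n}\to S_W\oplus S^n,\qquad j(r,s)=(\lambda^m\a r-\Sigma_\lambda\a s,\ s).
\end{gather*}
If $(w,s)\in E_\lambda$, then $(1-\lambda\theta)w=-\a s$, and (\ref{f3}) gives
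$$
w=\lambda^m\a\b w-\Sigma_\lambda\a s.
$$
Hence $ji$ is the inclusion of $E_\lambda$. The map $\rho=1-\sigma_\lambda\Phi_\lambda$ is a projection onto $E_\lambda$, so $\rho ji$ is the identity of $E_\lambda$.

Therefore $e=i\rho j$ is an idempotent endomorphism of $S^{2n}$ with image isomorphic to $E_\lambda$. Being equivariant, $e$ is a matrix over $R$. It follows that $P_\lambda\cong eR^{2n}$ and $E_\lambda\cong eS^{2n}\cong S\otimes_RP_\lambda$. The rank is $n$ because $\Phi_\lambda$ is surjective. Finally, $E_0=\{(-\a s,s)\}\cong S^n$. $\Box$

\section{An Obstruction to Freeness}

Let $\mathcal F$ be the space of polynomial functions on $V\times\mathfrak g$ that are linear in the second argument. Let $\Omega$ be the space of polynomial $1$-forms on $V$. Define
$$
\mu:\Omega\to\mathcal F,\qquad \mu(\omega)(v,\xi)=\omega_v(\xi v),
$$
and put $Q=\mathcal F/\mu(\Omega)$. For $\theta\in\Cov(W,W)$ denote by $T(\theta)\in Q$ the class of the function
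$$
F_\theta(v,\xi)=\tr_W(\xi\,\theta(v)).
$$
Notice that $T(\theta)=0$ if $G$ acts trivially on $W$. If $W$ is a direct sum of submodules, then $T(\theta)$ is the sum of the values of $T$ on the diagonal blocks of $\theta$.

\begin{lm}\label{l3}
If $\varphi\in\Cov(W,W')$ and $\psi\in\Cov(W',W)$, then $T(\varphi\psi)=T(\psi\varphi)$.
\end{lm}
\Proof Differentiating $\varphi(gv)=g\varphi(v)g^{-1}$, we obtain
$$
d\varphi_v(\xi v)=\xi\varphi(v)-\varphi(v)\xi.
$$
Multiply this by $\psi(v)$ on the right and take the trace. The result is $\mu(\omega)=F_{\varphi\psi}-F_{\psi\varphi}$, where $\omega=\tr(d\varphi\,\psi)$. $\Box$

The next lemma adapts a theorem of H. Lenzing \cite{Len} on rings of finite global dimension.

\begin{lm}\label{l4}
If $\nu\in\Cov(W,W)$ is nilpotent, then $T(\nu)=0$.
\end{lm}
\Proof We extend $T$ to endomorphisms $f$ of all equivariant modules $M$. First let $M$ be a direct summand of some $S_{W'}$, with inclusion $i$ and projection $\pi$. Set $T(f)=T(if\pi)$. By Lemma \ref{l3}, this does not depend on the choices, and the equality $T(\varphi\psi)=T(\psi\varphi)$ remains valid.

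For an arbitrary $M$, take a finite resolution by such summands, lift $f$ to a chain map $(f_i)$, and set
$$
T(f)=\sum_i(-1)^iT(f_i).
$$
The equality $T(\varphi\psi)=T(\psi\varphi)$ shows that this sum vanishes on null-homotopic maps and is preserved by homotopy equivalences. So $T(f)$ is well defined.

If a submodule $M'$ is stable under $f$, then the Horseshoe Lemma gives a resolution of $M$, built from resolutions of $M'$ and $M/M'$, on which $f$ has a block triangular lift. Hence
$$
T(f)=T(f|_{M'})+T(f|_{M/M'}).
$$
Apply this to the finite filtration of $S_W$ by the kernels of the powers of $\nu$. Since $\nu$ induces zero on every factor, $T(\nu)=0$. $\Box$

For an invertible power series $h\in\Cov(W,W)[[t]]$ put
$$
L(h)=T\Big(h^{-1}\frac{dh}{dt}\Big)\in Q[[t]],
$$
where $T$ is applied to each coefficient. Lemma \ref{l3} gives
$$
L(h_1h_2)=L(h_1)+L(h_2).
$$
If $h$ is block triangular with invertible diagonal blocks, then $L(h)$ is the sum of the values of $L$ on these blocks.

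\begin{lm}\label{l5}
If $h$ is invertible in the polynomial ring $\Cov(W,W)[t]$, then $L(h)=0$.
\end{lm}
\Proof We use Higman's linearization trick. Since $L(h(0))=0$, we may assume that $h=1+h_1t+\ldots+h_rt^r$. Consider the covariant
$$
\nu=\begin{bmatrix}
-h_1&\ldots&-h_{r-1}&-h_r\\
1&\ldots&0&0\\
\vdots&\ddots&\vdots&\vdots\\
0&\ldots&1&0
\end{bmatrix}\in\Cov(W^r,W^r).
$$
In $1-t\nu$, add $t$ times column $i$ to column $i-1$, successively for $i=r,\ldots,2$. We get an upper triangular matrix with diagonal $(h,1,\ldots,1)$. Consequently, $L(h)=L(1-t\nu)$, and $1-t\nu$ has a polynomial inverse. This inverse is $\sum_i t^i\nu^i$, so $\nu$ is nilpotent. By Lemma \ref{l4},
$$
L(1-t\nu)=-\sum_{i\geq1}T(\nu^i)t^{i-1}=0. \quad\Box
$$

\begin{theor}\label{t1}
Let $\theta$ be an admissible covariant that is homogeneous of degree $d\geq1$, and suppose that $T(\theta)\neq0$. Then no two of the projective $R$-modules $P_\lambda$, $\lambda\in\CC$, are stably isomorphic. In particular, $P_\lambda$ is not stably free for $\lambda\neq0$.
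\end{theor}
\Proof Assume that $P_\lambda\oplus R^r\cong P_\kappa\oplus R^r$. Adding $r$ zero columns to $\a$ and $r$ zero rows to $\b$, we may take $r=0$. By Lemma \ref{l2}, there is an equivariant isomorphism $E_\lambda\to E_\kappa$. Since
$$
S_W\oplus S^n=E_\lambda\oplus\sigma_\lambda(S_W)=E_\kappa\oplus\sigma_\kappa(S_W),
$$
it extends to an equivariant automorphism $\gamma$ of $S_W\oplus S^n$ with $\gamma\sigma_\lambda=\sigma_\kappa$. Then
\begin{equation}\label{f4}
\Phi_\kappa\gamma=\Phi_\lambda.
\end{equation}

Substitute $tv$ for $v$. The covariant $h=\gamma(tv)$ is polynomial in $t$ together with its inverse, so $L(h)=0$ by Lemma \ref{l5}. The matrix
$$
D_\lambda=\begin{bmatrix}1-\lambda t^d\theta(v)&\a(tv)\\0&1\end{bmatrix}
$$
is invertible as a power series, and its first row is $\Phi_\lambda(tv)$. By (\ref{f4}),
$$
D_\kappa hD_\lambda^{-1}=\begin{bmatrix}1&0\\ *&\delta\end{bmatrix}
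$$
with $\delta$ invertible. The block $\delta$ acts on a trivial $G$-module, so $L(\delta)=0$. Hence $L(D_\kappa)=L(D_\lambda)$. The coefficient of $t^{d-1}$ in
$$
L(D_\lambda)=L(1-\lambda t^d\theta)
$$
is $-d\lambda T(\theta)$. As $T(\theta)\neq0$, we conclude that $\lambda=\kappa$. The last statement holds because $P_0$ is free. $\Box$

\section{Non-freeness in the Case of $\mathrm{SL}_2$ and $\mathrm{SO}_3$}

We use the following lemma to check the condition $T(\theta)\neq0$.

\begin{lm}\label{l6}
Let $\Gamma\subseteq\mathrm{GL}(V)$ be a reductive group commuting with $G$. Suppose that $\Gamma$ multiplies $F_\theta$ by a character and that $T(\theta)=0$. Then $F_\theta=\mu(\omega)$ for a $G$-invariant form $\omega$ which $\Gamma$ multiplies by the same character.
\end{lm}
\Proof The function $F_\theta$ is $G$-invariant, and $\mu$ is a homomorphism of completely reducible $(G\times\Gamma)$-modules. Project any preimage of $F_\theta$ to the corresponding isotypic component. $\Box$

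\begin{theor}\label{t2}
Let $G=\mathrm{SL}_2(\CC)$ and let $V$ be the direct sum of $\CC^2$ and the space of binary cubic forms. Then $\CC[V]^G$ has a family of projective modules of rank $2$, indexed by $\CC$, no two of which are stably isomorphic.
\end{theor}
\Proof Let $W=\CC^2$ be the standard module with the invariant form $\langle x,y\rangle=\det(x,y)$. Write the elements of $V$ as pairs $(u,f)$, where $u\in W$ and $f$ is a symmetric trilinear form on $W$. Define $\theta\in\Cov(W,W)$ by
$$
\langle\theta(u,f)x,y\rangle=f(u,x,y).
$$
The right side is symmetric in $x$ and $y$, so $\theta(u,f)\in\mathfrak{sl}_2$. Hence $\theta^2$ is the scalar $\Delta=\frac12\tr(\theta^2)$.

Define an equivariant map $(u,f)\mapsto u'\in W$ by
$$
\langle x,u'\rangle=\tfrac12\tr\big(\theta(x,f)\theta(u,f)\big).
$$
Then $\langle u,u'\rangle=\Delta$, and Cramer's rule gives
$$
\theta^2x=\langle u,u'\rangle x=\langle x,u'\rangle u+\langle u,x\rangle u'.
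$$
Thus (\ref{f2}) holds with $m=n=2$ and
$$
\a(s_1,s_2)=s_1u+s_2u',\qquad \b(x)=(\langle x,u'\rangle,\langle u,x\rangle).
$$

The function $F_\theta$ is nonzero, because $\theta\neq0$ and the trace form on $\mathfrak{sl}_2$ is nondegenerate. It is linear in $u$ and in $f$. If $T(\theta)=0$, then Lemma \ref{l6} with $\Gamma=(\CC^*)^2$ gives $F_\theta=\mu(\omega)$, where
$$
\omega=b_1(du,f)+b_2(u,df)
$$
and $b_1,b_2$ are invariant bilinear pairings of the two summands of $V$. These summands are irreducible of dimensions $2$ and $4$, so $b_1=b_2=0$. This is a contradiction. Hence $T(\theta)\neq0$, and Theorem \ref{t1} applies. $\Box$

The algebra in Theorem \ref{t2} is the algebra of covariants of the binary cubic. By the classical syzygy, it is isomorphic to $\CC[a,b,c,d]/(a^2d-b^3-c^2)$.

The centre of $\mathrm{SL}_2$ acts nontrivially in this example, so the group $\mathrm{SO}_3\cong\mathrm{PGL}_2$ needs a different one. In the rest of this section, $G=\mathrm{SO}_3(\CC)$, $W$ is the space of traceless symmetric matrices of order $3$, and $V=W^3$. The module $W$ is irreducible of dimension $5$ and carries the invariant form $\tr(XY)$.

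Let $e_{ij}$ be the matrix units. Set $J=e_{12}-e_{21}\in\mathfrak g$ and
$$
A_0=e_{11}+e_{22}-2e_{33},\quad B_0=e_{11}-e_{22},\quad C_0=e_{12}+e_{21}.
$$
We have the orthogonal decomposition $W=W_0\oplus W_1\oplus W_2$, where
$$
W_0=\CC A_0,\quad W_1=\CC(e_{13}+e_{31})+\CC(e_{23}+e_{32}),\quad W_2=\CC B_0+\CC C_0.
$$
The operator $\ad J$ preserves $W_r$ and has the eigenvalues $\pm r\sqrt{-1}$ on it. Put $v_0=(A_0,B_0,C_0)$.

\begin{lm}\label{l7}
There is a covariant $\theta\in\Cov(W,W)$, trilinear and alternating in $(A,B,C)\in V$, such that $\theta(v_0)$ vanishes on $W_0\oplus W_1$ and equals $2\,\ad J$ on $W_2$.
\end{lm}
\Proof The standard polynomial
$$
s_3(A,B,C)=A[B,C]+B[C,A]+C[A,B]
$$
is alternating, and its values on symmetric matrices are skew-symmetric. Set $\theta_1=\ad\, s_3(A,B,C)$. Since $A_0$ commutes with $B_0$ and $C_0$, we have $s_3(v_0)=A_0[B_0,C_0]=2J$.

Choose a nonzero alternating $5$-linear form $\mathrm{vol}$ on $W$. It is $G$-invariant. Define a second covariant $\theta_2$ by
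$$
\tr\big((\theta_2(A,B,C)X)\,Y\big)=\mathrm{vol}(A,B,C,X,Y).
$$
Then $\theta_2(v_0)$ vanishes on $W_0\oplus W_2$ and induces a nonzero skew-adjoint operator on the plane $W_1$. The operator $\theta_1(v_0)=2\,\ad J$ is also nonzero and skew-adjoint on $W_1$. Such operators on a plane are proportional, so we can rescale $\mathrm{vol}$ to make them equal. Take $\theta=\theta_1-\theta_2$. $\Box$

\begin{theor}\label{t3}
The algebra $\CC[W^3]^{\mathrm{SO}_3}$ has projective modules that are not stably free.
\end{theor}
\Proof We verify the conditions of Theorem \ref{t1} for the covariant $\theta$ of Lemma \ref{l7}.

Let $v=(A,B,C)$. We claim that $\theta(v)W\subseteq W^{G_v}$. This is clear if $G_v$ is trivial. It is also clear if $A,B,C$ are linearly dependent, since then $\theta(v)=0$. In the remaining case some $g\neq1$ fixes three linearly independent matrices $A,B,C$. Every element of $G$ is unipotent or semisimple. A nontrivial unipotent element acts on $W$ by a single Jordan block, so $g$ is semisimple. Its eigenvalues on $W$ are $1,z^{\pm1},z^{\pm2}$ with $z\neq1$, and this forces $z=-1$.

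After a conjugation, $g=\mathrm{diag}(-1,-1,1)$, and $A,B,C$ is a basis of its fixed space $W_0\oplus W_2$. Hence $\theta(v)$ is a multiple of $\theta(v_0)$, and
$$
\theta(v)W\subseteq W_2\subseteq \CC A+\CC B+\CC C\subseteq W^{G_v}.
$$
The claim is proved, and $\theta$ is admissible by Lemma \ref{l1}.

Next, $F_\theta\neq0$, since
$$
F_\theta(v_0,J)=2\,\tr_{W_2}\big((\ad J)^2\big)=-16.
$$
Suppose that $T(\theta)=0$. Apply Lemma \ref{l6} to the group $\Gamma=\mathrm{GL}_3$ acting on $V=W\otimes\CC^3$. We get $F_\theta=\mu(\omega)$, where
$$
\omega=b_1(dA,B,C)+b_2(A,dB,C)+b_3(A,B,dC),
$$
the $b_i$ are invariant trilinear forms on $W$, and $\omega$ changes sign under every transposition of $A,B,C$. In particular, each $b_i$ is skew-symmetric in the two arguments other than the $i$th. By the Clebsch--Gordan formula, the invariant trilinear forms on $W$ are the multiples of $\tr(ABC)$, and this form is symmetric. Hence $\omega=0$, which contradicts $F_\theta\neq0$. $\Box$

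\section{The Case of Arbitrary Reductive Groups}

All projective modules over a domain $A$ are stably free if and only if $K_0(A)=\ZZ$. As usual, $NK_i(A)$ is the kernel of the map $K_i(A[t])\to K_i(A)$ given by $t=0$, so that $K_i(A[t])=K_i(A)\oplus NK_i(A)$.

We need two results of T. Vorst \cite{Vorst} and W. van der Kallen \cite{vdK}. Let $A$ be a finitely generated domain over a field.

(a) If $NK_0(A)=0$ and $B$ is an \'etale $A$-algebra, then $NK_0(B)=0$.

(b) If $f_1,\ldots,f_r$ generate the unit ideal of $A$ and $NK_0(A_{f_i})=0$ for all $i$, then $NK_0(A)=0$.

\begin{lm}\label{l8}
Let $A=\CC\oplus A_1\oplus A_2\oplus\ldots$ be a finitely generated graded domain. If $NK_0(A_f)=0$ for some $f$ with nonzero constant term, then $K_0(A)=\ZZ$.
\end{lm}
\Proof The grading defines an action of $\CC^*$ on $A$. The linear span of the translates of $f$ contains the constant term of $f$, so finitely many translates generate the unit ideal. The corresponding localizations are isomorphic to $A_f$. By (b), $NK_0(A)=0$.

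We finish by the Swan--Weibel homotopy trick. The substitutions $t=0$ and $t=1$ now induce the same map $K_0(A[t])\to K_0(A)$. Compose them with the homomorphism $A\to A[t]$ sending $a\in A_i$ to $at^i$. We see that the identity map of $K_0(A)$ factors through $K_0(\CC)=\ZZ$. $\Box$

\begin{lm}\label{l9}
Let $v\in V$ have a closed orbit and stabilizer $H$. Let $U\subseteq V$ be an $H$-submodule with $U\cap\mathfrak gv=0$. If $K_0(\CC[U]^H)\neq\ZZ$, then $K_0(\CC[V\oplus\CC]^G)\neq\ZZ$, where $G$ acts trivially on $\CC$.
\end{lm}
\Proof The group $H$ is reductive by Matsushima's criterion. Choose an $H$-stable complement $U'$ to $\mathfrak gv$ that contains $U$, and set $A=\CC[U']^H$. Since $U$ is a direct summand of $U'$, the algebra $\CC[U]^H$ is a retract of $A$. Hence $K_0(A)\neq\ZZ$.

By Luna's Slice Theorem \cite{Luna}, the morphism $U'/\!/H\to V/\!/G$ induced by $u\mapsto v+u$ is \'etale at the image of the origin. So $A_f$ is \'etale over $R$ for some $f\in A$ with $f(0)\neq0$. Lemma \ref{l8} gives $NK_0(A_f)\neq0$, and then $NK_0(R)\neq0$ by (a). It remains to note that $R[t]=\CC[V\oplus\CC]^G$. $\Box$

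\begin{co}\label{c1}
Let $m,n\geq3$. The algebra of invariants of $m$ symmetric matrices of order $n$ under simultaneous conjugation by $\mathrm O_n(\CC)$ has projective modules that are not stably free.
\end{co}
\Proof The space of $m$-tuples is $V\oplus\CC$, where $V$ consists of the tuples whose first matrix is traceless. Let $v=(D,0,\ldots,0)$, where $D$ is block diagonal with the blocks $(n-3)I_3$ and $-3I_{n-3}$. The orbit of $D$ is closed, since it consists of all traceless symmetric $X$ with $(X-(n-3)I)(X+3I)=0$. The stabilizer is $H=\mathrm O_3\times\mathrm O_{n-3}$, and the matrices in $\mathfrak gv$ have zero diagonal blocks.

Let $U$ be the copy of the module $W^3$ of Theorem \ref{t3} placed in the upper left corners of the first three matrices. The image of $H$ in $\mathrm{GL}(U)$ is $\mathrm{SO}_3$. Apply Theorem \ref{t3} and Lemma \ref{l9}. $\Box$

For the opposite direction we use three results on the cohomology of differential forms in the cdh topology. Let $X$ be a complex variety.

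(c) If $X=\mathrm{Spec}\,A$ is normal, then \cite{CHWW10}
$$
NK_0(A)\cong t\QQ[t]\otimes_{\QQ}\bigoplus_{i\geq1}H^i_{\mathrm{cdh}}(X,\Omega^i_{/\QQ}).
$$

(d) If $X$ is toric, then $H^i_{\mathrm{cdh}}(X,\Omega^j_{/\CC})$ is the Zariski cohomology of Danilov's coherent sheaf of $j$-forms \cite{CHWW09}. In particular, it vanishes for $i>0$ if $X$ is also affine.

(e) The groups $H^i_{\mathrm{cdh}}(X,\Omega^j_{/\CC})$ can also be computed in the $h$-topology. Indeed, both topologies give Zariski cohomology on smooth varieties \cite{CHWW09,HJ} and long exact sequences for abstract blow-ups, so they agree by resolution of singularities and induction on the dimension.

\begin{lm}\label{l10}
If $G^0$ is a torus, then $K_0(R)=\ZZ$.
\end{lm}
\Proof The variety $Y=V/\!/G^0$ is affine and toric, and $X=\mathrm{Spec}\,R$ is its quotient by the finite group $\Gamma=G/G^0$. The morphisms $Y\to X$ and $\Gamma\times Y\to Y\times_XY$ are finite and surjective, so they are $h$-coverings. Hence $\mathcal G(X)=\mathcal G(Y)^\Gamma$ for every $h$-sheaf $\mathcal G$.

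Apply this to an injective resolution of the sheaf of $j$-forms by $h$-sheaves of $\QQ$-vector spaces. Taking $\Gamma$-invariants is exact, so (d) and (e) give
$$
H^i_{\mathrm{cdh}}(X,\Omega^j_{/\CC})=H^i_{\mathrm{cdh}}(Y,\Omega^j_{/\CC})^\Gamma=0,\qquad i>0,\ j\geq0.
$$
On smooth varieties, and therefore as a cdh sheaf, $\Omega^i_{/\QQ}$ has a finite filtration with the factors $\Omega^{i-j}_{\CC/\QQ}\otimes_{\CC}\Omega^j_{/\CC}$. These are direct sums of copies of $\Omega^j_{/\CC}$. Consequently, $H^i_{\mathrm{cdh}}(X,\Omega^i_{/\QQ})=0$ for $i>0$. Since $R$ is normal, (c) gives $NK_0(R)=0$. Now use Lemma \ref{l8} with $f=1$. $\Box$

\begin{theor}\label{t4}
For a complex reductive group $G$ the following conditions are equivalent:

$(1)$ for every finite-dimensional $G$-module $V$, all projective $\CC[V]^G$-modules are stably free;

$(2)$ the identity component of $G$ is a torus.
\end{theor}
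\Proof By Lemma \ref{l10}, (2) implies (1).

Suppose that $G^0$ is not a torus. Then any root of $G^0$ gives a closed subgroup $H$ isomorphic to $\mathrm{SL}_2$ or $\mathrm{SO}_3$. By Theorems \ref{t2} and \ref{t3}, there is an $H$-module $U$ with $K_0(\CC[U]^H)\neq\ZZ$.

Since $H$ is reductive, $G/H$ is affine. Hence it is isomorphic to a closed orbit $Gv_1$, with $G_{v_1}=H$, in some $G$-module $V_1$. The restriction $\CC[G]\to\CC[H]$ is surjective, so every irreducible $H$-module occurs in a finite-dimensional $G$-module. Thus $U$ is an $H$-submodule of some $G$-module $V_2$.

Set $V=V_1\oplus V_2$ and $v=(v_1,0)$. Then $\mathfrak gv\subseteq V_1$, and Lemma \ref{l9} shows that (1) fails for $V\oplus\CC$. $\Box$

Together with Gubeladze's theorem \cite{Gub}, this gives a complete answer for connected groups.

\begin{co}\label{c2}
Let $G$ be a connected complex reductive group. All projective $\CC[V]^G$-modules are free for all $V$ if and only if $G$ is a torus.
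\end{co}

\section{Non-freeness in the Case of Finite Groups}

In this section we show that Lemma \ref{l10} fails in positive characteristic. Let $k$ be a field of characteristic $p>0$ with at least five elements, and let $G$ be a finite additive subgroup of $k$ of order $q\geq5$. For $p\geq5$ one can take $G=\ZZ/p\ZZ$. Let $c\in G$ act on $S=k[x_1,x_2,y_1,y_2]$ by
$$
x_i\mapsto x_i,\qquad y_i\mapsto y_i+cx_i,\qquad i=1,2.
$$
Set $R=S^G$, $X=\mathrm{Spec}\,R$, and $h_i=\prod_{c\in G}(y_i+cx_i)\in R$.

We again use a unit of the form $1+t\theta$ with $\theta$ nilpotent modulo an ideal. This time it defines line bundles on the thickenings of an exceptional divisor. The use of such bundles to detect negative $K$-groups follows C. Weibel \cite{Weibel}.

Blow up the ideal $(x_1,x_2)$ in $\mathrm{Spec}\,S$ and let $Y$ be the quotient of the blow-up by $G$. The morphism $Y\to X$ is proper, and it is an isomorphism outside the locus $x_1=x_2=0$. Let $Z_n\subseteq X$ be defined by $(x_1,x_2)^nR$, and let $Y_n$ be the inverse image of $Z_n$ in $Y$.

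Put $w=x_2/x_1$ and $z=y_2-wy_1$. Both elements are invariant. The two charts of the blow-up have the coordinate algebras $k[x_1,w,z][y_1]$ and $k[wx_1,w^{-1},z/w][y_2]$. An invariant polynomial of degree less than $q$ in $y_i$ takes the same value at the $q$ points $cx_i$, so it does not involve $y_i$. Dividing repeatedly by $h_i$, we find that $Y$ is covered by the spectra of the polynomial algebras
$$
R_1=k[x_1,w,z,h_1],\qquad R_2=k[wx_1,w^{-1},z/w,h_2],
$$
which are glued along $R_{12}=R_1[w^{-1}]=R_2[w]$. In particular, $Y$ is smooth. On the $i$th chart, $Y_n$ is given by $x_i^n=0$.

\begin{lm}\label{l11}
We have $NK_0(Z_n)=0$ for all $n$.
\end{lm}
\Proof Since $S$ is integral over $R$, the radical of $(x_1,x_2)R$ is $R\cap(x_1,x_2)S$. So the reduced coordinate algebra of $Z_n$ is the image of $R$ in $k[y_1,y_2]$ under $x_1=x_2=0$. Setting $x_1=w=0$ in $R\subseteq R_1$, we see that this image lies in $k[y_1^q,y_2]$. By symmetry it lies in $k[y_1,y_2^q]$. It contains the images $y_i^q$ of $h_i$, so it is the polynomial algebra $k[y_1^q,y_2^q]$. The lemma follows, because nilpotent ideals do not affect $K_0$ of a ring. $\Box$

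Set $\theta=x_1z^3w^{-1}\in R_{12}$. This element is nilpotent modulo $x_1^n$. Hence $1+t\theta$ is the transition function of a line bundle $\mathcal L_n$ on $Y_n\times\mathbb A^1$. These bundles are compatible with restriction and are trivial at $t=0$.

\begin{lm}\label{l12}
The line bundle $\mathcal L_2$ is nontrivial.
\end{lm}
\Proof Otherwise $1+t\theta=a_1a_2$, where $a_i$ is a unit of $(R_i/x_i^2R_i)[t]$. Dividing $a_i$ by its value at $t=0$, we may assume that this value is $1$. The coefficient of $t$ then gives
\begin{equation}\label{f5}
\theta\in R_1+R_2+x_1^2R_{12}.
\end{equation}
All three summands are graded if we set $\deg x_i=\deg y_i=1$, so that $\deg w=0$. Since $\deg h_i=q>4$, the component of degree $4$ of $R_{12}$ has the basis
$$
x_1^iz^{4-i}w^j,\qquad 0\leq i\leq4,\ j\in\ZZ.
$$
The components of degree $4$ of the three summands are spanned by subsets of this basis. A monomial $x_1z^3w^j$ lies in $R_1$ only if $j\geq0$, lies in $R_2$ only if $j\leq-2$, and never lies in $x_1^2R_{12}$. For $\theta$ we have $j=-1$, contrary to (\ref{f5}). $\Box$

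\begin{theor}\label{t5}
Let $G$ act on $k[x_1,x_2,y_1,y_2,s,t]$ as above, fixing $s$ and $t$. The algebra of invariants has projective modules that are not stably free.
\end{theor}
\Proof The algebra of invariants is $R[s,t]$. Suppose that $K_0(R[s,t])=\ZZ$. Then $NK_0(R[s])=0$, and $NK_0(R[s,s^{-1}])=0$ by (a). By Bass's Fundamental Theorem, $K_{-1}(A)$ is a natural direct summand of $K_0(A[s,s^{-1}])$ for every ring $A$. Hence $NK_{-1}(R)=0$.

The pro-cdh descent theorem of M. Kerz, F. Strunk, and G. Tamme \cite[Theorem A]{KST} applies to every proper morphism of Noetherian schemes that is an isomorphism outside a closed subscheme. For $Y\to X$ it gives an exact sequence of pro-groups
$$
K_0(Y)\oplus\{K_0(Z_n)\}_n\to\{K_0(Y_n)\}_n\to K_{-1}(X).
$$
The same holds after taking the product with $\mathbb A^1$. Passing to direct summands, we obtain the exact sequence
$$
NK_0(Y)\oplus\{NK_0(Z_n)\}_n\to\{NK_0(Y_n)\}_n\to NK_{-1}(R).
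$$
The left term vanishes by Lemma \ref{l11} and the smoothness of $Y$, and the right term vanishes as well. So the restriction $NK_0(Y_n)\to NK_0(Y_2)$ is zero for some $n\geq2$. This restriction sends $[\mathcal L_n]-1$ to $[\mathcal L_2]-1$. Taking determinants, we find that $\mathcal L_2$ is trivial, in contradiction with Lemma \ref{l12}. $\Box$

\end{document}
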